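\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\title{Parabolic equations with a critical drift\\ whose divergence is a measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Harnack inequality for $\partial_tw-\Delta w+b\cdot\nabla w=0$ in the plane when $b\in L_\infty(BMO^{-1})$ is arbitrarily large and the positive part of $\dv b$ has mass at most $\theta<4\pi$. The constant $4\pi$ is sharp. In higher dimensions the same holds if this positive part is small in the critical Morrey norm. The fundamental solution of the adjoint equation is comparable to a Gaussian times the exponential of a heat potential of $\dv b$. When $\dv b$ is a nonnegative time-independent measure of any size, we deduce unique solvability, a Wiener criterion and a Liouville alternative.
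\end{abstract}

\section{Introduction and Main Results}

Let $n\ge2$ and let $b$ be a vector field on $\R^n\times\R$. We study the equations
\begin{align}
\partial_tw-\Delta w+b\cdot\nabla w&=0, \label{M}\\
\partial_tu-\Delta u+\dv(bu)&=0. \label{L}
\end{align}
They are adjoint to each other under the substitution $b(x,t)\to-b(x,-t)$. The drift may be a distribution in $x$ depending measurably on $t$. Our standing assumption is that for some $K\ge0$ and almost every $t$
\begin{equation}\label{K}
|\langle b(t),f^2\rangle|\le K\|f\|\,\|\nabla f\|,\qquad f\in C_0^\infty(\R^n),
\end{equation}
where $\|\cdot\|$ is the norm of $L_2(\R^n)$. This scale invariant condition holds for $b\in L_\infty(\R;BMO^{-1})$, see \cite{MV}, \cite{QX}. In particular it holds for drifts bounded in the weak Lebesgue space $L_{n,w}$. The basic example is
\begin{equation}\label{model}
b^{(\al)}=v-\al\frac{x'}{|x'|^2},\qquad x'=(x_1,x_2,0,\dots,0),
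\end{equation}
where $v$ is divergence-free and satisfies \eqref{K}. Here $\dv b^{(\al)}$ is $-2\pi\al$ times the $(n-2)$-dimensional measure on the axis $\{x'=0\}$.

For $n=3$ and $\al=-2$, equation \eqref{M} with the drift \eqref{model} governs the swirl of an axially symmetric Navier--Stokes flow. The H\"older estimates and Liouville theorems of \cite{CSTY}, \cite{KNSS}, \cite{LZ}, \cite{NU} for this equation use the explicit form of the singular term and the vanishing of the solution on the axis. Chernobai and Shilkin \cite{CS} asked what this vanishing does in the general theory. For the planar elliptic model with $\al<0$ they showed that the condition $u(0)=0$ selects a unique solution in $W^1_p$ for some $p>2$.

For divergence-free drifts in $L_\infty(BMO^{-1})$ the Harnack inequality is proved in \cite{SSSZ} and Aronson's estimate in \cite{QX}, following \cite{Os}. Nazarov and Ural'tseva \cite{NU} treat large critical drifts with $\dv b\le0$. If $\dv b$ has a positive part, energy methods have to control $\int f^2(\dv b)_+\,dx$ by the Dirichlet integral, which leads to form-boundedness or Kato conditions, see \cite{KS}. No such control exists for \eqref{model} with $\al<0$, however small $|\al|$ is, because the axis has zero capacity. For $v=0$ the operator is symmetric with respect to the weight $|x'|^\al$ and the weighted theory applies when $\al>-2$, see \cite{GS}. A large $v$ destroys this structure.

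\begin{definition}
A drift is \emph{regular} if it is smooth and bounded together with all its derivatives. A function $\nu(x,t)\ge0$ is \emph{admissible} if for every $t$
\begin{align}
\int_{\R^2}\nu(x,t)\,dx&\le\theta<4\pi&&\text{when } n=2,\label{adm2}\\
\int_{B_r(y)}\nu(x,t)\,dx&\le\kappa r^{n-2}\quad\text{for all balls}&&\text{when } n\ge3.\label{adm3}
\end{align}
Here $\theta$ is fixed, and $\kappa=\kappa(n,K)\in(0,1]$ is chosen in Lemma \ref{high}.
\end{definition}

Our main results are the following three theorems. Their constants depend only on $n$, $K$ and, if $n=2$, on $\theta$.

\begin{theorem}\label{T1}
Assume $b$ is regular, satisfies \eqref{K}, and $(\dv b)_+$ is admissible. Then every solution $w\ge0$ of \eqref{M} in $B_{2R}\times(0,4R^2)$ satisfies
\begin{equation}\label{Harnack}
\sup_{B_R\times(R^2,2R^2)}w\ \le\ C\inf_{B_R\times(3R^2,4R^2)}w.
\end{equation}
\end{theorem}

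Mollification preserves the hypotheses. So for a singular drift, \eqref{Harnack} holds in compactly contained cylinders for \emph{approximative solutions}, that is, locally uniform limits of solutions with mollified drifts. The H\"older estimate and the Liouville theorem for bounded ancient solutions follow as well. In the plane this covers \eqref{model} for all $\al>-2$ and all $v$, with no condition at the origin.

The restriction to approximative solutions is necessary: for $\al<0$ the function $|x|^{|\al|}$ is a nonnegative weak solution vanishing at the origin, cf.\ \cite{CS}. The threshold $4\pi$, which corresponds exactly to the Navier--Stokes value $\al=-2$, is optimal.

\begin{proposition}
For $n=2$ and $\theta=4\pi$ the assertion of Theorem \ref{T1} is false.
\end{proposition}

\begin{proof}
Let $b=2x/(|x|^2+\ep^2)$. Then $\dv b>0$ has mass $4\pi$. Condition \eqref{K} holds with $K=4$, since $\int f^2|x|^{-1}dx=-\int|x|^{-1}x\cdot\nabla f^2\,dx$. The function
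$$
w(x,t)=t+\int_0^{|x|}\frac{r^2+\ep^2}{2r}\,\log\Big(1+\frac{r^2}{\ep^2}\Big)\,dr
$$
solves \eqref{M} and is positive for $t>0$. We have $w(0,t)=t$, while $w(x,t)\to\infty$ as $\ep\to0$ for $x\ne0$.
\end{proof}

Denote by $G_t$ the heat kernel and by $P(x,t;y,s)$ the fundamental solution of \eqref{L}. Let $H(x,t;s)=\int P(x,t;y,s)\,dy$ be the solution equal to $1$ at time $s$.

\begin{theorem}\label{T2}
Assume $b$ is regular, satisfies \eqref{K}, and $(\dv b)_-$ is admissible. Then the kernel $\Pi(x,t;y,s):=P(x,t;y,s)/H(x,t;s)$ satisfies
\begin{equation}\label{Aronson}
C^{-1}G_{(t-s)/C}(x-y)\le\Pi(x,t;y,s)\le C\,G_{C(t-s)}(x-y),
\end{equation}
and
\begin{equation}\label{weight}
H(x,t;s)=\exp\Big(-\int_s^t\!\!\int_{\R^n}\Pi(x,t;y,\tau)\,\dv b(y,\tau)\,dy\,d\tau\Big).
\end{equation}
\end{theorem}

Theorem \ref{T2} imposes nothing on $(\dv b)_+$, and this allows us to describe the role of the condition on the axis. Let $b$ be any drift satisfying \eqref{K} for which $\dv b=\mu$ is a nonnegative measure independent of $t$. For a bounded Borel function $g$ consider
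\begin{equation}\label{Lg}
\partial_tu-\Delta u+\dv(bu)=g\mu,\qquad u|_{t=s}=f.
\end{equation}
Off the support of $\mu$ this is equation \eqref{M}.

\begin{definition}
A \emph{weak solution} of \eqref{Lg} in $\R^n\times(s,T)$, $T<\infty$, is a bounded function $u$ that satisfies the equation in distributions, is weak-$*$ continuous in $t\in[s,T]$ with $u(s)=f$, and has $\nabla u\in L_2(B_R\times(s,T))$ for every $R$.
\end{definition}

The product $bu$ is defined by Lemma \ref{bilinear}. Put
$$
I(x,R)=\int_0^R\frac{\mu(B_r(x))}{r^{n-1}}\,dr.
$$

\begin{theorem}\label{T3}
Under these assumptions the following statements hold.
\begin{itemize}
\item[{\rm1)}] For every $f\in L_\infty(\R^n)$ problem \eqref{Lg} has a unique weak solution. The solution $H$ with $f=1$, $g=0$ satisfies, for every $t$ and almost every $x$,
\begin{equation}\label{HI}
c\,e^{-CI(x,\sqrt{t-s})}\le H(x,t;s)\le e^{-cI(x,\sqrt{t-s})}.
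\end{equation}
For $f\ge0$ and $g=0$,
\begin{equation}\label{uH}
C^{-1}H\cdot(G_{(t-s)/C}*f)\le u\le C\,H\cdot(G_{C(t-s)}*f).
\end{equation}
\item[{\rm2)}] Let $z_0=(x_0,t_0)$, $s<t_0<T$. The solution has essential limit $g(z_0)$ at $z_0$ for all $f$ and all $g$ continuous at $z_0$ if and only if $I(x_0,1)=\infty$.
\item[{\rm3)}] The space of bounded weak solutions of \eqref{L} in $\R^n\times(-\infty,0)$ is trivial if $\int_1^\infty\mu(B_r)r^{1-n}dr=\infty$. Otherwise it is one-dimensional and is spanned by an almost everywhere positive function.
\end{itemize}
\end{theorem}

Thus the values $g$ are attained exactly where the Newtonian potential of $\dv b$ is locally infinite. For \eqref{model} with $\al<0$ this set is the axis, and by \eqref{HI} the weight $H$ vanishes there at a rate between two positive powers of $|x'|$.

These are linear results for critical drifts. They do not settle the regularity problem for axially symmetric flows, on which see \cite{LLZ}. We also do not find the best constant in \eqref{adm3}.

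The idea of the proof is to follow the diffusion with drift $b$ and kill it at the rate $(\dv b)_-$. The killed process has a Gaussian upper bound. The difficulty is to show that the concentrated part of the divergence, which may move arbitrarily fast, cannot carry the original process far away. In the plane we show that, in crossing $N$ annuli, the process is left behind in a typical one with probability at least of order $(N\log N)^{-\gamma}$, for any $\gamma\in(\theta/4\pi,1)$. Since $\gamma<1$, a fast crossing is unlikely.

Section 2 contains this argument. Section 3 derives a growth lemma and the H\"older estimate, and Section 4 completes the proofs of the theorems. Auxiliary inequalities are collected in the Appendix.

We write $B_r(x)$ for open balls, $B_r=B_r(0)$ and $Q_r(x,t)=B_r(x)\times(t-r^2,t]$. The mean of $f$ over a set $E$ is $(f)_E$. Positive constants $C$, $c$ depend only on $n$, $K$, $\theta$. The hypotheses are invariant under translations and under $b\to Rb(Rx,R^2t)$.

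\section{Estimates of the Diffusion Process}

In this section $b$ is regular, satisfies \eqref{K}, and $\nu:=(\dv b)_-$ is admissible. Let $X$ solve
$$
dX_t=b(X_t,t)\,dt+\sqrt2\,dW_t,\qquad X_s=y,
$$
so that $P(\cdot,t;y,s)$ is the density of $X_t$. Denote by $\tau_d$ the time it takes $X$ to reach distance $d$ from $y$. Let $P_0\le P$ be the fundamental solution of
\begin{equation}\label{killed}
\partial_t\rho-\Delta\rho+\dv(b\rho)+\nu\rho=0.
\end{equation}
By Lemma \ref{Gauss},
\begin{equation}\label{P0}
P_0(x,t;y,s)\le C\,G_{C(t-s)}(x-y).
\end{equation}

\begin{proposition}\label{process}
There is $\delta=\delta(n,K,\theta)>0$ such that for all $y$, $s$ and all $t,d>0$
\begin{gather}
\Prob(\tau_d\le t)\le Ce^{-d^2/(Ct)},\label{tail}\\
\Prob(X_{s+t}\in E)\le\tfrac14\qquad\text{whenever}\quad|E|\le\delta t^{n/2}.\label{small}
\end{gather}
\end{proposition}

Fix $T<\infty$. Call $\la>0$ \emph{good} if $\Prob(\tau_{\la\sqrt t}\le t)\le\frac12$ for all $y$, $s$ and all $t\le T$. Since $b$ is bounded, all large numbers are good. For good $\la$ the strong Markov property gives
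\begin{equation}\label{chain}
\Prob(\tau_{j\la\sqrt t}\le t)\le2^{-j},\qquad t\le T,\quad j\in\mathbb N.
\end{equation}

\begin{lemma}\label{reduction}
Suppose there is $\la_0=\la_0(n,K,\theta)$ such that $\la/2$ is good whenever $\la\ge\la_0$ is good. Then \eqref{tail} holds.
\end{lemma}

\begin{proof}
Repeated halving shows that $\la_0$ is good for every $T$. We conclude by the chaining argument of \cite{BB}. For every $r$ we have $\mathbb E\exp(-\la_0^2\tau_r/r^2)\le\frac12+\frac1{2e}<\frac34$. Applying this to $j$ successive exits from balls of radius $r=d/j$, we get
$$
\Prob(\tau_d\le t)\le\exp(\la_0^2tj^2/d^2)\,(3/4)^j.
$$
Take $j=\lfloor d^2/(8\la_0^2t)\rfloor$. If this is zero, \eqref{tail} is trivial.
\end{proof}

In the next four lemmas $n=2$. The first is a form of the symmetrization method, cf.\ \cite{DN}. Let $\rho\ge0$ solve either \eqref{L} or \eqref{killed}, with a compactly supported finite measure as initial datum. For positive times $\rho$ is a classical solution, and $\rho$, $\nabla\rho$, $\partial_t\rho$ have Gaussian decay. Put
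$$
\Theta(k,t)=\int_{\R^2}\min\{\rho(x,t),k\}\,dx.
$$

\begin{lemma}\label{touch}
Let $\Psi(k,t)$ be smooth with $\Psi_{kk}<0$, and let $k_0,t_0>0$. Suppose that $\Psi\le\Theta$ near $(k_0,t_0)$ for $t\le t_0$, with equality at $(k_0,t_0)$. Then at this point
\begin{equation}\label{visc}
\Psi_t\ \ge\ 4\pi\frac{\Psi_k}{|\Psi_{kk}|}-\theta k_0.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Theta(\cdot,t_0)$ is concave, with one-sided derivatives $|\{\rho>k\}|$ and $|\{\rho\ge k\}|$. Being touched from below, it is differentiable at $k_0$. So $|\{\rho=k_0\}|=0$ and $|\{\rho>k_0\}|=\Psi_k$, and consequently
$$
\Psi_t\ge\partial_t\Theta(k_0,t_0)=\int_{\{\rho<k_0\}}\partial_t\rho\,dx.
$$
For $0<h<k_0$ put
$$
\chi(k)=h^{-2}(h-|k-k_0|)_+,\qquad F(\sigma)=\int\min\{\sigma,k\}\chi(k)\,dk.
$$
Then $F''=-\chi$ and $0\le\sigma F'\le F\le k_0$. Let $\iota=0$ for \eqref{L} and $\iota=1$ for \eqref{killed}. Integrating by parts and using \eqref{adm2}, we find
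\begin{align*}
\int F'(\rho)\partial_t\rho&=\int\chi(\rho)|\nabla\rho|^2+\int(F-\rho F')\dv b-\iota\int\nu\rho F'\\
&\ge\int\chi(\rho)|\nabla\rho|^2-\theta k_0.
\end{align*}
As $h\to0$, the touching gives
$$
\int\chi(\rho)\,dx=\frac{2\Theta(k_0)-\Theta(k_0+h)-\Theta(k_0-h)}{h^2}\le|\Psi_{kk}|+o(1).
$$
The coarea formula and the isoperimetric inequality give
$$
\int\chi(\rho)|\nabla\rho|\,dx\ge\big(4\pi|\{\rho>k_0+h\}|\big)^{1/2}=(4\pi\Psi_k)^{1/2}+o(1).
$$
Now apply the Cauchy--Schwarz inequality and let $h\to0$.
\end{proof}

\begin{lemma}\label{dispersion}
Fix $\ep\in(0,1)$ so that $c_0:=4\pi/(1+\ep)-\theta>0$. Then
\begin{equation}\label{U}
\int\big(P(x,s+t;y,s)-k\big)_+dx\le(c_0kt)^{-\ep},\qquad k,t>0.
\end{equation}
In particular, \eqref{small} holds.
\end{lemma}

\begin{proof}
Let $\rho(\cdot,t)=P(\cdot,s+t;y,s)$. Fix $t_*>0$ and put $\Psi=1-(c_0k(t-t_*))^{-\ep}$ for $t>t_*$. We have $\Psi<\Theta$ if $c_0k(t-t_*)\le1$. The same is true if $k\ge\sup\rho(\cdot,t)$, because then $\Theta=1$. So $\Psi<\Theta$ for $t$ close to $t_*$, and if this ever fails there is a first touching point. At that point $c_0k(t-t_*)>1$, and hence
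$$
\Psi_t<\frac1{t-t_*}<c_0k=4\pi\frac{\Psi_k}{|\Psi_{kk}|}-\theta k,
$$
contrary to \eqref{visc}. Letting $t_*\to0$ gives \eqref{U}. Finally, $\Prob(X_{s+t}\in E)\le k|E|+(c_0kt)^{-\ep}$, and we take $k=C/t$ with $C$ large.
\end{proof}

Fix $\gamma\in(\theta/4\pi,1)$. The next lemma bounds from below the mass that survives the killing.

\begin{lemma}\label{survival}
Let $\rho$ solve \eqref{killed} for $t>0$ with a compactly supported datum such that $0\le\rho_0\le M_*$ and $\int\rho_0\ge\frac12$. For $L\ge1$ put
$$
\sigma=\frac1{16\pi LM_*},\qquad m(t)=\frac14\Big(1+\frac t\sigma\Big)^{-\gamma},\qquad M(t)=\frac{m(t)}{4\pi(t+\sigma)}.
$$
Then $\Theta(M(t),t)\ge m(t)-Le^{1-L}$.
\end{lemma}

\begin{proof}
Take
$$
\Psi(k,t)=4\pi(t+\sigma)\,k\Big(1+\log\frac{M(t)}k\Big)-Le^{1-L}.
$$
At $t=0$ write $z=k/M(0)=k/(LM_*)$. Then
$$
\Theta\ge\tfrac12\min\{1,Lz\},\qquad\Psi=\tfrac14z(1-\log z)-Le^{1-L}.
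$$
If $z\ge e^{1-L}$, then $\Psi<\frac14\min\{1,Lz\}$. For smaller $z$ we have $\Psi<0$. Thus $\Psi<\Theta$ initially.

On a bounded time interval $\Psi$ is negative outside a compact range of $k>0$. A first touching point is impossible by \eqref{visc}, since
$$
\Psi_t=4\pi k\log\frac Mk-4\pi\gamma k<4\pi k\log\frac Mk-\theta k=4\pi\frac{\Psi_k}{|\Psi_{kk}|}-\theta k.
$$
Hence $\Psi<\Theta$ at all times, and we set $k=M(t)$.
\end{proof}

\begin{lemma}\label{annuli}
For $n=2$ the hypothesis of Lemma \ref{reduction} is satisfied.
\end{lemma}

\begin{proof}
Let $\la$ be good. After translation and scaling we have $y=0$, $s=0$, $T\ge1$, and we must prove $\Prob(\tau_{\la/2}\le1)\le\frac12$. Let $N$ be a large integer, $d=\la/(2N)$, and
$$
A_j=\{(j-1)d\le|x|<jd\},\qquad j=1,\dots,N.
$$
By \eqref{adm2}, at least $N/2$ of these sets satisfy
\begin{equation}\label{quiet}
\int_0^2\!\!\int_{A_j}\nu\,dx\,dt\le\frac{16\pi}N.
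\end{equation}
Fix such a $j$. Start the process at a point $y'$ with $|y'|=(j-\frac12)d$, at a time $s'\in[0,1]$. We estimate the probability that $X_2\in A_j$ in three steps.

\emph{Step 1.} Put $r=1/(16N)$, so that $2\la r=d/4$. By \eqref{chain}, $X_{s'+r^2}\in B_{d/4}(y')$ with probability at least $\frac34$. Define $M_*=CN^2$ by $(c_0M_*r^2)^{-\ep}=\frac14$. By \eqref{U}, the function
$$
\rho_0=\min\{P(\cdot,s'+r^2;y',s'),M_*\}\,\mathbf 1_{B_{d/4}(y')}
$$
has mass at least $\frac12$. Let $\rho$ solve \eqref{killed} with the datum $\rho_0$ at time $s'+r^2$. Then $\rho\le P(\cdot,\cdot\,;y',s')$.

\emph{Step 2.} Apply Lemma \ref{survival} with $L=3\log N$ and elapsed time $16/N$. The corresponding numbers $m$, $M$ satisfy, for large $N$,
$$
m\ge c(N\log N)^{-\gamma},\qquad Le^{1-L}\le\frac m4,\qquad M\le\frac{mN}{64\pi}.
$$
Since $\gamma<1$, we can fix $N$, depending only on $\theta$, so that in addition $Nm\ge16$ and $s'':=s'+r^2+16/N\le2$. The function $\min\{\rho(\cdot,s''),M\}$ has mass at least $3m/4$.

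\emph{Step 3.} Let $\tilde\rho$ solve \eqref{killed} on $[s'',2]$ with this function as datum. Then $\tilde\rho\le\rho$. Also $\tilde\rho\le M$, because $\dv b+\nu\ge0$. The mass of $\tilde\rho$ decreases at the rate $\int\nu\tilde\rho\,dx$. By \eqref{quiet}, the total loss inside $A_j$ is at most $16\pi M/N\le m/4$.

The support of $\rho_0$ is at distance at least $d/4$ from $\R^2\setminus A_j$. So for $d\ge1$ estimate \eqref{P0} gives, up to time $2$,
$$
\sup_{\R^2\setminus A_j}\rho+\int_{\R^2\setminus A_j}\rho\,dx\le Ce^{-d^2/C}.
$$
This bounds both the loss outside $A_j$ and the mass located there at time $2$. Therefore
$$
\Prob(X_2\in A_j)\ge\int_{A_j}\tilde\rho(x,2)\,dx\ge\frac m2-Ce^{-d^2/C}\ge\frac m4,
$$
provided $\la=2Nd$ is at least some $\la_0(K,\theta)$.

Now return to the process started from the origin at time $0$. If $\tau_{\la/2}\le1$, it meets the middle circle of every $A_j$ by time $1$. The sets $A_j$ are disjoint, so the strong Markov property yields
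$$
1\ge\sum_j\Prob(X_2\in A_j)\ge\frac N2\cdot\frac m4\,\Prob(\tau_{\la/2}\le1)\ge2\,\Prob(\tau_{\la/2}\le1).
$$
This proves the lemma.
\end{proof}

\begin{lemma}\label{high}
Let $n\ge3$. If $\kappa=\kappa(n,K)>0$ is small enough, then \eqref{small} and the hypothesis of Lemma \ref{reduction} hold.
\end{lemma}

\begin{proof}
Given the path, place Poisson marks on the time axis with intensity $\nu(X_t,t)$. Then $P_0$ is the transition density of the paths without marks. By \eqref{adm3} we have $\int G_t(x-y)\nu\,dx\le C\kappa/t$. Hence \eqref{P0} gives
\begin{equation}\label{first}
\Prob(\text{the first mark lies in }[s+t_1,s+t_2])=\int_{s+t_1}^{s+t_2}\!\!\int P_0\,\nu\,dx\,dt\le C\kappa\log\frac{t_2}{t_1}.
\end{equation}
Let $q(t)$ be the supremum over $y$, $s$ of the probability of a mark in $[s+t/2,s+t]$. Below we take $s=0$.

Suppose there is a mark in $[2t,4t]$. The probability that both $[t/2,t]$ and $[3t/2,2t]$ contain marks is at most $q(t)^2$. If one of them contains none, the first mark after its left endpoint comes with a delay between $t/2$ and $4t$. The Markov property and \eqref{first} therefore give
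$$
q(4t)\le q(t)^2+C_1\kappa.
$$
Since $\nu$ is bounded, $q(t)\to0$ as $t\to0$. If $4C_1\kappa\le1$, induction gives $q(t)\le2C_1\kappa$ for all $t$. Using \eqref{P0} on $[t/2,t]$, we obtain
$$
\Prob(X_t\in E)\le2C_1\kappa+Ct^{-n/2}|E|,
$$
and \eqref{small} follows for small $\kappa$.

Let $\la$ be good and $t\le T$. By \eqref{chain}, the displacement at time $2^{-10}t$ reaches $\la\sqrt t/8$ with probability at most $1/16$. The interval $[2^{-10}t,t]$ contains a mark with probability at most $20C_1\kappa$. If it contains none, \eqref{P0} applies. Thus, for small $\kappa$ and $\la\ge\la_0(n,K)$,
\begin{equation}\label{fixedtime}
\Prob\big(|X_t-y|\ge\la\sqrt t/4\big)\le\tfrac1{16}+20C_1\kappa+Ce^{-\la^2/C}\le\tfrac14.
\end{equation}
Apply \eqref{fixedtime} also to the process restarted at $\tau_{\la\sqrt t/2}$ and run until time $t$. This gives
$$
\tfrac34\,\Prob(\tau_{\la\sqrt t/2}\le t)\le\Prob\big(|X_t-y|\ge\la\sqrt t/4\big)\le\tfrac14,
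$$
so $\la/2$ is good.
\end{proof}

Proposition \ref{process} follows from Lemmas \ref{reduction}, \ref{dispersion}, \ref{annuli} and \ref{high}.

\section{Growth Lemma and H\"older Continuity}

Here $b$ is as in Theorem \ref{T1}. Given $(x,t)$, let $Y$ be the diffusion started at $x$ with drift $-b(\cdot,t-\tau)$. Proposition \ref{process} applies to $Y$. If $w$ solves \eqref{M}, then $w(Y_\tau,t-\tau)$ is a martingale until $Y$ leaves the domain. By \eqref{tail} we can fix $R_0\ge4$ so that $Y$, started in $B_2$, leaves $B_{R_0}$ within time $10$ with probability at most $\frac14$.

\begin{lemma}\label{growth}
Let $2\le T\le10$, and let $w\ge0$ solve \eqref{M} in $B_{2R_0}\times[0,T]$. If $w\ge1$ on at least half of $B_1\times(0,1)$, then $w\ge c_1$ in $B_2\times[2,T]$, where $c_1=c_1(n,K,\theta)\in(0,1)$.
\end{lemma}

\begin{proof}
For $0<\ep<\frac14$ put $\Lambda=\log\frac1\ep$ and $\ell=\big(\log\frac1{w+\ep}\big)_+$. Then $0\le\ell\le\Lambda$ and, in distributions,
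$$
\partial_t\ell-\Delta\ell+b\cdot\nabla\ell+|\nabla\ell|^2\le0.
$$
Test this with $\eta^2$, where $\eta\in C_0^\infty(B_{2R_0})$ equals $1$ on $B_{R_0}$. By admissibility and Lemma \ref{bilinear},
$$
-\int\eta^2\,b\cdot\nabla\ell=\int\ell\eta^2\dv b+2\int(\ell\eta)\,b\cdot\nabla\eta\le C\Lambda+C\|\eta\nabla\ell\|.
$$
Also $|\int\ell\,\Delta\eta^2|\le C\Lambda$. Hence
$$
\int_0^1\!\!\int_{B_{R_0}}|\nabla\ell|^2\,dx\,dt\le C\Lambda.
$$
The times at which $\ell$ vanishes on at least a quarter of $B_1$ form a set of measure at least $\frac14$. By the Poincar\'e inequality, $\int_{B_{R_0}}\ell^2dx\le C\Lambda$ at one such time $t_0\in(0,1)$.

On the set $E=\{x\in B_{R_0}:w(x,t_0)<\ep\}$ we have $\ell\ge\Lambda/2$, so $|E|\le C/\Lambda$. Fix $\ep$ so that $C/\Lambda\le\delta$. For $(x,t)\in B_2\times[2,T]$, optional stopping and \eqref{small} give
$$
w(x,t)\ge\ep\,\Prob\big(Y\text{ stays in }B_{R_0}\text{ up to time }t-t_0,\ \ Y_{t-t_0}\notin E\big)\ge\frac\ep2.
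$$
We take $c_1=\ep/2$.
\end{proof}

\begin{lemma}\label{Holder}
There is $\beta=\beta(n,K,\theta)>0$ such that every solution of \eqref{M} in $Q_R(z)$ satisfies
$$
\osc_{Q_r(z)}w\le C\Big(\frac rR\Big)^\beta\osc_{Q_R(z)}w,\qquad0<r<R.
$$
\end{lemma}

\begin{proof}
If $0\le w\le2$ in $Q_{3R_0}(0,10)$, then Lemma \ref{growth} applies to $w$ or to $2-w$. So the oscillation over $Q_2(0,10)$ is at most $2-c_1$. It remains to rescale and iterate.
\end{proof}

\section{Proof of Main Results}

\begin{proof}[Proof of Theorem \ref{T1}]
We use the argument of Landis and Krylov--Safonov \cite{KrS}. Let $R=1$, $z_0\in B_1\times(1,2)$ and $z_*\in B_1\times(3,4)$. Fix a small $r_0<1/(4R_0)$.

By Lemma \ref{growth}, a bound $w\ge m$ on $Q_r(x,t)$ with $r\le r_0$ and $|x|\le\frac32$ implies $w\ge c_1m$ on each of the cylinders
$$
Q_{2r}(x,t+5r^2)\qquad\text{and}\qquad Q_r(x',t'),\quad|x'-x|\le r,\quad2r^2\le t'-t\le9r^2,
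$$
as long as the times stay in $(0,4)$. Suppose $w\ge m$ on $Q_r(z_1)$, where $z_1\in\overline{Q_{1/2}(z_0)}$ and $r\le r_0$. Use steps of the first kind until the radius $r'$ lies in $(r_0/2,r_0]$. The time $\tau$ remaining to $z_*$ then lies in $[\frac12,4]$. If $r_0$ is small, $\lfloor\tau/(2r'^2)\rfloor$ equal steps of the second kind lead to $z_*$. Therefore
\begin{equation}\label{spread}
w(z_*)\ge c\,r^am,\qquad a=\log_2(1/c_1).
\end{equation}

We may assume $w(z_0)>0$. Let $\varrho\in[0,\frac12)$ maximize $(\frac12-\varrho)^a\max_{\overline{Q_\varrho(z_0)}}w$, with the cylinder understood as $\{z_0\}$ for $\varrho=0$. Let the inner maximum $M$ be attained at $z_1$, and put $d=\frac12(\frac12-\varrho)$. Then $w\le2^aM$ in $Q_d(z_1)$. By Lemma \ref{Holder}, $w\ge M/2$ in $Q_{cd}(z_1)$ for some $c\le r_0$. Now \eqref{spread} and the choice of $\varrho$ give $w(z_*)\ge c\,d^aM\ge c\,w(z_0)$.
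\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $(x,t)$. The function $w(y,\tau)=P(x,t;x+y,t-\tau)$ solves \eqref{M} for $\tau>0$ with the drift $-b(x+y,t-\tau)$, to which Theorem \ref{T1} applies. A chain of $O(1+|y-y'|^2/\tau)$ Harnack inequalities gives
\begin{equation}\label{twopoint}
w(y,\tau)\le Ce^{C|y-y'|^2/\tau}\,w(y',2\tau).
\end{equation}
Put $M(R,\tau)=\sup_{|y|\ge R}w(y,\tau)$ and $M(\tau)=M(0,\tau)$. By the maximum principle and \eqref{twopoint},
$$
M(2\tau)\le M(\tau)\le CM(2\tau).
$$
The martingale representation and \eqref{tail} give, for $0<d<R$,
$$
M(R,\tau)\le M(R-d,\tau/2)+Ce^{-d^2/(C\tau)}M(\tau/2).
$$
Apply this successively at the times $2^{-j}\tau$ with $d_j=2^{-j/4}R/20$, $j\ge0$. We have $\sum d_j<R/2$. Moreover $M(R/2,2^{-j}\tau)\to0$, since $b$ is regular. For $R^2\ge\tau$ it follows that
$$
M(R,\tau)\le M(\tau)\sum_{j\ge0}C^{j+1}\exp\Big(-\frac{2^{j/2}R^2}{C\tau}\Big)\le CM(\tau)\,e^{-cR^2/\tau}.
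$$
In particular, $M(\tau/2)$ is attained in $B_{C\sqrt\tau}$. Applying \eqref{twopoint} at that point, we arrive at
$$
cM(\tau)e^{-C|y|^2/\tau}\le w(y,\tau)\le CM(\tau)e^{-c|y|^2/\tau}.
$$
Hence $h(\tau):=\int w\,dy=H(x,t;t-\tau)$ is comparable to $\tau^{n/2}M(\tau)$, which proves \eqref{Aronson}. Finally, $h(0+)=1$, and integrating the equation gives
$$
h'(\tau)=-\int w(y,\tau)\,\dv b(x+y,t-\tau)\,dy.
$$
Dividing by $h$ and integrating in $\tau$ yields \eqref{weight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Uniqueness.} We use a commutator estimate in the spirit of \cite{CET}. Let $u$ be a weak solution with $g=0$, let $\eta\in C_0^\infty(\R^n)$, and put $U=\eta u$. Let $V$ be $U$ mollified twice in $x$ by an even kernel of width $\ep$. Test the equation with $\eta V$. The drift contributes
$$
\langle b,U\nabla V\rangle+\langle b,Vu\nabla\eta\rangle=-\frac12\int V^2d\mu+\langle b,(U-V)\nabla V\rangle+\langle b,Vu\nabla\eta\rangle.
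$$
By Lemma \ref{bilinear}, the middle term on the right is at most
$$
C\big(\ep\|\nabla^2V\|+\|\nabla(U-V)\|\big)\|\nabla U\|,
$$
which tends to zero in $L_1(s,T)$. Therefore
\begin{equation}\label{energy}
\|U(t)\|^2+\int_s^t\|\nabla U\|^2\le\|U(s)\|^2+C\int_s^t\Big(\|u\nabla\eta\|^2+\|U\|\,\|\nabla(u\nabla\eta)\|\Big).
\end{equation}
Let $E(r)=\int_s^T\!\int_{B_r(x)}|\nabla u|^2$. For $1\le r<R\le2$, standard cut-offs in \eqref{energy} give
$$
E(r)\le\tfrac12E(R)+C(R-r)^{-2}(1+T-s)\|u\|_{L_\infty}^2.
$$
Iterating along $r_j=2-(3/4)^j$ yields, uniformly in $x$,
\begin{equation}\label{uloc}
E(1)\le C(1+T-s)\|u\|_{L_\infty}^2.
\end{equation}
So \eqref{energy} extends to $\eta=\exp(-\sqrt{1+|x|^2})$. For this weight its last integrand is at most $C\|U\|(\|U\|+\|\nabla U\|)$. Gronwall's lemma gives $u=0$ if $f=0$.

\emph{Existence.} Let $b_\ep$, $\mu_\ep$, $(g\mu)_\ep$ be mollifications in $(x,t)$. The drifts $b_\ep$ are regular by Lemma \ref{bilinear} and satisfy \eqref{K}. Let $u_\ep$ be the corresponding bounded solutions. Since $|(g\mu)_\ep|\le\mu_\ep\sup|g|$, the maximum principle gives
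$$
|u_\ep|\le M:=\max\{\|f\|_{L_\infty},\sup|g|\}.
$$
By \eqref{Morrey}, the source adds at most $CM^2(T-s)$ to \eqref{energy} for the cut-offs above. So \eqref{uloc} holds for $u_\ep$ with $M$ in place of $\|u\|_{L_\infty}$.

For a test function $\varphi(x)$, the equation now shows that the functions $t\mapsto\int u_\ep\varphi\,dx$ are equicontinuous. Along a subsequence, $u_\ep\to u$ weak-$*$ at every time and weakly in $L_2(s,T;W^1_2(B_R))$ for every $R$. In the drift term we move the mollifier from $b$ to the other factor and use Lemma \ref{bilinear}. This shows that $u$ is a weak solution.

Theorem \ref{T2} applies to $b_\ep$, since $(\dv b_\ep)_-=0$. Estimate \eqref{uH} follows from \eqref{Aronson} by weak-$*$ convergence. Put $W_t=\int_0^tG_\tau*\mu\,d\tau$, and let $W^\ep_t$ be its mollification. By \eqref{weight},
$$
\exp\big(-CW^\ep_{C(t-s)}\big)\le H_\ep(\cdot,t;s)\le\exp\big(-cW^\ep_{c(t-s)}\big).
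$$
Since $W^\ep_t\to W_t$ almost everywhere, \eqref{HI} follows from \eqref{WI}.

\emph{Wiener criterion.} Let $I(x_0,1)=\infty$. Subtracting a constant from $u$, $f$ and $g$, assume $g(z_0)=0$. Given $\omega>0$, choose $r\in(0,1)$ so that $|g|\le\omega$ in the $4r$-neighbourhood of $z_0$. Write Duhamel's formula for $u_\ep$ on $(t-\sigma,t)$ with small $\sigma$. We have
$$
\iint P_\ep\,\mu_\ep\,dy\,d\tau=1-H_\ep\le1.
$$
By \eqref{Aronson} and \eqref{Morrey}, the part of this integral over $|y-x|>r$ is at most $C\sigma^2r^{-4}$. Letting $\ep\to0$, we obtain for almost all $(x,t)$ near $z_0$
$$
|u(x,t)|\le Me^{-cI(x,\sqrt\sigma)}+\omega+CM\sigma^2r^{-4}.
$$
By Fatou's lemma and \eqref{Morrey}, $I(x,\sqrt\sigma)\to\infty$ as $x\to x_0$. Let $(x,t)\to z_0$, then $\sigma\to0$, then $\omega\to0$. The essential limit is zero.

If $I(x_0,1)<\infty$, then \eqref{HI}, \eqref{meanI} and Jensen's inequality bound $(H(\cdot,t;s))_{B_r(x_0)}$ from below, uniformly for small $r$ and for $t$ near $t_0$. So $H$ does not attain the value $g=0$.

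\emph{Liouville alternative.} By uniqueness and positivity, $H(\cdot,\cdot\,;s)$ decreases as $s\to-\infty$. By \eqref{uloc} its limit $\Phi$ is an ancient weak solution. Every bounded ancient solution satisfies $|u|\le\|u\|_{L_\infty}\Phi$. If the integral in 3) diverges, then $I(x,\infty)=\infty$ for all $x$, and $\Phi=0$ by \eqref{HI}.

Suppose the integral converges. By \eqref{HI}, \eqref{meanI} and Jensen's inequality, $\Phi>0$ almost everywhere, and $(\Phi(\cdot,s))_{B_R}\ge2c_*$ for all $s$ and all $R\ge1$, with some $c_*>0$.

Assume that a bounded ancient solution $u$ is not a multiple of $\Phi$. After taking a linear combination with $\Phi$, the essential infimum and supremum of $u/\Phi$ are $0$ and $1$. One of the functions $u$, $\Phi-u$, call it $\tilde u$, satisfies $(\tilde u(\cdot,s))_{B_{\sqrt{|s|}}}\ge c_*$ along a sequence $s\to-\infty$. By \eqref{uH},
$$
\tilde u(x,t)\ge c\,c_*H(x,t;s)\ge c\,c_*\Phi(x,t)\qquad\text{for }|x|^2\le|s|,\quad s/2\le t<0.
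$$
Hence $\tilde u\ge c\,c_*\Phi$ almost everywhere, which contradicts the normalization.
\end{proof}

\section{Appendix}

\begin{lemma}\label{bilinear}
Condition \eqref{K} implies
$$
|\langle b,f_1f_2\rangle|\le K\big(\|f_1\|\,\|\nabla f_2\|+\|f_2\|\,\|\nabla f_1\|\big),
$$
so the left-hand side extends to $f_1,f_2\in W^1_2(\R^n)$. If $\dv b=\mu\ge0$, then
\begin{equation}\label{Morrey}
\mu(B_r(x))\le Cr^{n-2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $N_\sigma(f)^2=\sigma\|f\|^2+\sigma^{-1}\|\nabla f\|^2$. Then $|\langle b,f^2\rangle|\le\frac K2N_\sigma(f)^2$, and polarization gives $|\langle b,f_1f_2\rangle|\le\frac K2N_\sigma(f_1)N_\sigma(f_2)$. Now minimize over $\sigma>0$. For \eqref{Morrey}, use $\int\eta^2d\mu=-2\langle b,\eta\nabla\eta\rangle$ with a cut-off function $\eta$.
\end{proof}

\begin{lemma}\label{Gauss}
For every regular drift satisfying \eqref{K}, the fundamental solution of \eqref{killed} with $\nu=(\dv b)_-$ satisfies \eqref{P0} with $C=C(n,K)$.
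\end{lemma}

\begin{proof}
We follow the Nash--Davies method, as in \cite{FS}, \cite{QX}. Let $\rho\ge0$ solve \eqref{killed} with a bounded compactly supported datum. Put $U=e^{\xi\cdot x}\rho$ and $f=U^{p/2}$, $p\ge2$. Then
\begin{align*}
\frac d{dt}\|f\|^2={}&-\frac{4(p-1)}p\|\nabla f\|^2+p|\xi|^2\|f\|^2+p\int b\cdot\xi\,f^2\\
&-\int\big((p-1)(\dv b)_++\nu\big)f^2.
\end{align*}
By \eqref{K} this is at most $-\|\nabla f\|^2+p^2\omega\|f\|^2$, where $\omega=(1+K^2)|\xi|^2$. Use this for the exponents $p$ and $2p$, together with Nash's inequality $\|f\|^{2+4/n}\le C\|\nabla f\|^2\|f\|_{L_1}^{4/n}$. We get
$$
\|U(t'+\tau)\|_{L_{2p}}\le(C/\tau)^{n/(4p)}e^{3p\omega\tau}\|U(t')\|_{L_p}.
$$
Iterating with $p=2^j$ and $\tau=3\cdot4^{-j}t$, $j\ge1$, gives
$$
\|U(s+t)\|_{L_\infty}\le Ct^{-n/4}e^{C\omega t}\|U(s)\|.
$$
The adjoint of \eqref{killed} has the same form, with the drift $-b(x,-t)$. By duality the same bound holds from $L_1$ to $L_2$. Therefore
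$$
P_0(x,s+t;y,s)\le Ct^{-n/2}e^{C\omega t-\xi\cdot(x-y)},
$$
and it remains to optimize in $\xi$.
\end{proof}

\begin{lemma}
Let $\mu$ satisfy \eqref{Morrey}. For every fixed $a>0$, with constants that may depend on $a$,
\begin{equation}\label{WI}
c\,I(x,\sqrt t)\le\int_0^{at}(G_\tau*\mu)(x)\,d\tau\le C\,I(x,\sqrt t)+C.
\end{equation}
For $0<\varrho\le R\le\infty$, $\varrho<\infty$,
\begin{equation}\label{meanI}
\big(I(\cdot,R)\big)_{B_\varrho(x_0)}\le C+C\int_\varrho^{2R}\mu(B_r(x_0))\,r^{1-n}dr.
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem, the middle term in \eqref{WI} equals
$$
\frac1{2\pi^{n/2}}\int_0^\infty\frac{\mu(B_r(x))}{r^{n-1}}\Big(\int_{r^2/(4at)}^\infty z^{n/2-1}e^{-z}dz\Big)dr.
$$
For $r\le\sqrt t$ the inner integral lies between two positive constants. The range $r>\sqrt t$ contributes at most $C$ by \eqref{Morrey}.

For \eqref{meanI}, note that the mean of $\mu(B_r(x))$ over $x\in B_\varrho(x_0)$ is at most $(r/\varrho)^n\mu(B_{2\varrho}(x_0))$ if $r\le\varrho$, and at most $\mu(B_{2r}(x_0))$ if $r>\varrho$. Integrate in $r$ and use \eqref{Morrey}.
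\end{proof}

\end{document}
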